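\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BT}{\operatorname{BT}}
\newcommand{\ST}{\operatorname{ST}}
\newcommand{\SBr}{\operatorname{SBr}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\FQuad}{\operatorname{FQuad}}
\newcommand{\Stap}{\operatorname{Stab}^\circ}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\surf}{\mathbf S}
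\newcommand{\be}{\mathbf e}
\newcommand{\rt}{\triangleright}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tth}{\widetilde h}

\title[Presentations and finiteness of twist groups]
{Presentations and finiteness properties of spherical/braid twist groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit finite presentation of the braid twist group of every compact oriented surface with $\aleph\geq3$ decorating points. The presentation of Qiu and Zhou needs non-empty boundary and either $\aleph\geq5$, or $\aleph=4$ and first Betti number at most two. We show that their relations do not suffice in the other cases with $\aleph=4$. When the Euler characteristic is negative, the group is of type $F_{\aleph-1}$ but not of type $FP_\aleph$; in particular it is not finitely presented for $\aleph=2$. This gives the exact finiteness properties of the spherical twist groups of unpunctured marked surfaces. We also prove that the associated space of stability conditions is contractible if and only if the surface has genus zero.
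\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The braid twist group $\BT$ of a surface with $\aleph$ decorating points is the subgroup of the surface braid group generated by half twists. For a disk it is Artin's braid group. In general it has infinite index in the surface braid group, so there is no formal reason for it to be finitely presented. We determine when it is, present it whenever $\aleph\geq3$, and find the degree in which its higher finiteness properties fail.

\subsection{Motivation}
An unpunctured marked surface $\surf$ has a 3-Calabi-Yau category $\D(\surf)$, whose stability conditions are described by quadratic differentials \cite{BS}. Qiu \cite{Q1} identified the spherical twist group of $\D(\surf)$ with a braid twist group. Qiu and Zhou \cite{QZ} found finite presentations of these groups, and King and Qiu \cite{KQ} used them to prove that the principal component $\Stap\D(\surf)$ of the space of stability conditions is simply connected.

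The basic result is \cite[Theorem~4.1]{QZ}. It presents $\BT$ for a surface with non-empty boundary and first Betti number $r$, provided that
\begin{equation}\label{eq:hyp}
\aleph\geq5,\qquad\text{or}\qquad \aleph=4\ \text{ and }\ r\leq2.
\end{equation}
The same hypothesis appears in the recent extension to surfaces with vortices \cite[Theorem~B]{QZ2}. This leaves three questions. What happens outside the range \eqref{eq:hyp}, and for closed surfaces? Does $\BT$ have a classifying space with finite skeleta beyond dimension two? Is $\Stap\D(\surf)$ contractible, as was expected in \cite[\S1.1]{Q2}? We answer all three.

\subsection{Presentations via truncation}
The group $\BT$ is the fundamental group of a $\Z^r$-cover of the configuration space. We build this cover one lattice point at a time, in the spirit of \cite{BB}, and show that only points at distance at most
\[
d=\max\{2,\,7-\aleph\}
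\]
from the origin affect the fundamental group. For $\aleph\geq5$ this gives a new proof of the presentation in \cite{QZ}. For $\aleph=4$ it adds one commutation relation for each triple of basis loops, and for $\aleph=3$ it gives relations involving up to four basis loops. The number $d$ is optimal.

The value of $d$ comes from chessboard complexes. A new point at distance $k$ is attached along a braided version (cf.\ \cite{BFMWZ}) of the $k\times\aleph$ chessboard complex, and the ordinary one is simply connected when $k,\aleph\geq3$ and $k+\aleph\geq8$ \cite{BLVZ}. Our proof of the truncation is algebraic and does not use these results.

\subsection{Relation with other works}
Adding the relation $\s_1^2=1$ turns $\BT$ into a finite extension of the kernel of a map $F_r^{\,\aleph}\to\Z^r$, where $F_r$ is free of rank $r$. Rowen, Teicher and Vishne \cite{RTV} met the threshold \eqref{eq:hyp} when presenting this kernel, and its finiteness properties belong to the theory of subdirect products, see \cite{Ku}.

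For a closed surface of genus $g$ and $\aleph=2g-2$, Chen, Huang, Qiu and Yu \cite{CHQY2} showed that $H_i(\BT;\Q)$ is finite dimensional for $i<\aleph$ and infinite dimensional for $i=\aleph$. They also use the Euler characteristic as an obstruction, as we do. The new part of our finiteness theorem is the positive one, type $F_{\aleph-1}$, for all surfaces and all $\aleph$.

The same authors found the first non-contractible spaces $\Stap\D(\surf)$: in genus one \cite{CHQY1}, and for $g\geq3$ with one boundary component and an odd number of marked points \cite[\S8.3]{CHQY2}. A different argument, based on abelian subgroups and on Chen's affineness theorem \cite{Ch}, covers every unpunctured marked surface of positive genus. We do not treat the categories of marked surfaces with punctures.

\subsection{Context and notations}
Section~\ref{sec:pre} recalls the surface braid group. Section~\ref{sec:trunc} proves the truncation result, which is applied in Section~\ref{sec:pres}. Sections~\ref{sec:fin} and \ref{sec:st} deal with finiteness properties and with stability conditions. Two calculations are left to the appendices. The main results are as follows.
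\begin{description}
\item[Theorems~\ref{thm:pres} and \ref{thm:closed}] Finite presentations of $\BT$ for all $\aleph\geq3$, with or without boundary.
\item[Theorem~\ref{thm:sharp}] The hypothesis \eqref{eq:hyp} is sharp. For surfaces with boundary and fixed $\aleph\geq3$, the least number of relations has order $r^d$.
\item[Theorem~\ref{thm:fin}] If the Euler characteristic is negative, then $\BT$ is of type $F_{\aleph-1}$ and not of type $FP_\aleph$.
\item[Theorem~\ref{thm:stab}] $\Stap\D(\surf)$ is contractible if and only if $\surf$ has genus zero.
\end{description}

Paths are composed from left to right. We write $u\rt v=uvu^{-1}$, and $u_1\cdots u_k\rt v$ means $(u_1\cdots u_k)\rt v$. As in \cite{QZ}, $\Co(u,v)$ is the relation $uv=vu$ and $\Br(u,v)$ is the relation $uvu=vuv$; in the latter case we say that $u$ \emph{braids with} $v$. We often use that
\begin{equation}\label{eq:br}
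\Br(u,v)\quad\Longrightarrow\quad u^{\eta}\rt v=v^{-\eta}\rt u\qquad(\eta=\pm1).
\end{equation}
A sequence satisfies the \emph{Artin relations} if consecutive terms braid and all other pairs commute.

\section{Preliminaries}\label{sec:pre}

\subsection{Decorated surfaces and two braid groups}
Let $S$ be a compact connected oriented surface of genus $g$ with $\nu\geq0$ boundary components. Let $\triangle=\{Z_1,\dots,Z_\aleph\}$ be a set of $\aleph\geq2$ interior points. Write $X=\Conf_\aleph(S)$ for the space of unordered configurations of $\aleph$ interior points. The \emph{surface braid group} is $\SBr=\pi_1(X,\triangle)$. The \emph{braid twist group} $\BT$ is the subgroup generated by the half twists along simple arcs joining two points of $\triangle$. For $\nu\geq1$ these are the groups considered in \cite{QZ}.

Put $H=H_1(S;\Z)\cong\Z^r$. Summing the strands of a braid gives the \emph{Abel--Jacobi map} $\AJ\colon\SBr\to H$. The half twists form one conjugacy class of $\SBr$, and killing them leaves $H$. Hence
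\[
\BT=\ker\AJ .
\]
This is known (cf.\ \cite{Be}, \cite[Theorem~2.6]{Q2}), and can be read off from the presentation below.

\subsection{A presentation of the surface braid group}\label{sec:model}
Suppose $\nu\geq1$, so that $r=2g+\nu-1$. We call $1,\dots,r$ \emph{letters}. Set $\kappa_a=-1$ for $a\in\{1,3,\dots,2g-1\}$ and $\kappa_a=1$ for the other letters.

Place $Z_1,\dots,Z_\aleph$ from left to right in a rectangle, and attach $r$ untwisted bands to its left side. The $a$th band has feet $q_a$ and $p_a$. We order feet by height and require that
\begin{itemize}
\item every $q_a$ lies below every $p_b$, and $p_1<\dots<p_r$;
\item for $a<b$, we have $q_a<q_b$ exactly when $\kappa_a=-1$.
\end{itemize}
The intersection form has rank $2g$, so this is a model of $S$. Put $\langle x,y\rangle=1$ if $x\leq y$ and $\langle x,y\rangle=-1$ otherwise. Let $\s_i$ be the anticlockwise half twist along the segment $Z_iZ_{i+1}$. Let $\e_a$ carry $Z_1$ to $p_a$, along the band to $q_a$, and back.

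\begin{proposition}[{\cite[Proposition~3.1]{QZ}, after \cite{BG}}]\label{prop:sbr}
The group $\SBr$ is generated by the $\s_i$ and the $\e_a$, subject to the Artin relations for $\s_1,\dots,\s_{\aleph-1}$, the relations $\Co(\e_a,\s_i)$ for $i\geq2$, and the relations
\[
Q_{ab}\colon\qquad \e_a\s_1\e_b\,\s_1^{\langle q_b,q_a\rangle}=\s_1^{\langle p_a,p_b\rangle}\,\e_b\s_1\e_a .
\]
\end{proposition}

The relations $Q_{ab}$ and $Q_{ba}$ are equivalent. To fix conventions, we recall how the relations arise in this model. Let $U_a$ be the cocore of the $a$th band. Stratify $X$ by the number of points on $\bigcup U_a$ and apply van Kampen's theorem. The strata of codimension zero and one give the first two families. Those of codimension two say that two points may cross the bands $a$ and $b$ in either order. Let $\gamma(x,y)$ move $Z_1$ to $x$ and then $Z_2$, through the position of $Z_1$, to $y$. Then $\gamma(x,y)\gamma(y,x)^{-1}=\s_1^{\langle x,y\rangle}$, and crossing the $a$th band while a point waits at $y$ is the path $\gamma(p_a,y)^{-1}\e_a\gamma(q_a,y)$. Substituting gives $Q_{ab}$; for $a=b$ one uses two parallel tracks.

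Put $\tau_a=\e_a\rt\s_1\in\BT$. The relation $Q_{aa}$ gives
\begin{equation}\label{eq:aa}
\e_a^{-1}\rt\s_1=\s_1\rt\tau_a,\qquad \e_a\rt\tau_a=\tau_a^{-1}\rt\s_1 .
\end{equation}
For $\aleph\geq3$, conjugating $\s_2$ by both sides of $Q_{ab}$ and using \eqref{eq:br} gives (cf.\ \cite[Lemma~4.5]{QZ})
\begin{equation}\label{eq:ab}
\e_a\rt\tau_b=\s_2^{\langle q_b,q_a\rangle}\tau_a^{-1}\s_1^{\langle p_a,p_b\rangle}\s_2^{-1}\rt\tau_b .
\end{equation}

\section{Truncating the abelian cover}\label{sec:trunc}

In this section $\nu\geq1$ and $\aleph\geq3$. The $\Z^r$-cover of the presentation complex of Proposition~\ref{prop:sbr} has fundamental group $\BT$. At each vertex $v\in\Z^r$ it has loops $\s_i(v)$ and edges $\e_a(v)\colon v\to v+\be_a$. We omit $v$ when the context determines it. Each 2-cell has a largest vertex, its \emph{top}. For $R\subset\Z^r$, let $\G_R$ be the fundamental groupoid of the subcomplex formed by the cells with all vertices in $R$.

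We identify $v\in\N^r$ with the weakly increasing word in which the letter $a$ occurs $v_a$ times. All words in the letters are understood to be weakly increasing. Let $\RR\subset\N^r$ consist of
\begin{itemize}
\item the words of length at most $2$, if $\aleph\geq5$;
\item the words of length at most $2$ and the words $abc$ with $a<b<c$, if $\aleph=4$;
\item the words of length at most $4$, if $\aleph=3$.
\end{itemize}

\begin{proposition}\label{prop:trunc}
The natural map $\pi_1(\G_\RR,0)\to\BT$ is an isomorphism.
\end{proposition}

In the two lemmas below, the orders of the $p_a$ and of the $q_a$ may be arbitrary. Let $R\subset\N^r$ be closed under deleting letters, let $v$ be a maximal element of $R$, and put $R^-=R\setminus\{v\}$. List the letters of $v$, with multiplicity, as $a_1,\dots,a_k$ with $q_{a_1}\leq\dots\leq q_{a_k}$. Put $v^i=v-\be_{a_i}$, and let $f_i\colon v^i\to v$ be the edge $\e_{a_i}$. In $\G_{R^-}$ define
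\[
\lambda_i=\s_2(v^i),\qquad
h_{ij}=\s_1^{-1}\e_{a_j}^{-1}\s_1^{\mu_{ij}}\e_{a_i}\s_1\colon v^i\to v^j\quad(i<j),
\]
where $\mu_{ij}=\langle p_{a_j},p_{a_i}\rangle$. Then $\G_R$ is obtained from $\G_{R^-}$ by adding the object $v$, the loops $\s_m(v)$ and the edges $f_i$, with $f_i=f_j$ if $a_i=a_j$. The new relations are the Artin relations at $v$ and
\begin{equation}\label{eq:new}
f_i\s_mf_i^{-1}=\s_m(v^i)\quad(m\geq2),\qquad f_i\s_1f_j^{-1}=h_{ij}\quad(i<j).
\end{equation}
The last one is $Q_{a_ja_i}$, rearranged.

\begin{lemma}\label{lem:tri}
In $\G_{R^-}$, each $h_{ij}$ commutes with $\s_m$ for $m\geq3$, and
\begin{equation}\label{eq:tri}
h_{ij}\lambda_jh_{jl}=\lambda_ih_{il}\lambda_l\qquad(i<j<l).
\end{equation}
\end{lemma}

The first assertion is clear. The second is checked in Appendix~\ref{app:tri}.

\begin{lemma}\label{lem:ext}
If $v\notin\RR$, then $\G_{R^-}\to\G_R$ is an equivalence.
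\end{lemma}

\begin{proof}
We transport everything to $v^1$. Put $\lambda=\lambda_1$ and, for $2\leq j<l$,
\[
\tl_j=h_{1j}\lambda_jh_{1j}^{-1},\qquad \tth_{jl}=h_{1j}h_{jl}h_{1l}^{-1}.
\]
By Lemma~\ref{lem:tri}, the sequence $\tl_j,\s_3,\s_4,\dots$ satisfies the Artin relations, and $\tth_{jl}$ commutes with $\s_3,\s_4,\dots$. The identities \eqref{eq:tri} become
\begin{equation}\label{eq:tri2}
\tth_{jl}=\tl_j^{-1}\lambda\tl_l\quad(2\leq j<l),\qquad
\lambda\tl_j\lambda=\tl_i\lambda\tl_l\quad(2\leq i<j<l).
\end{equation}
We claim that, in $\G_{R^-}$, all the $\tl_j$ are equal to one element $\tl$, which braids with $\lambda$.

Suppose $k\geq5$, and use the second identity in \eqref{eq:tri2}. The triples $(2,3,l)$ give $\tl_4=\dots=\tl_k$. The triples $(2,4,5)$ and $(3,4,5)$ give $\tl_2=\tl_3$. The triples $(2,3,5)$ and $(2,4,5)$ give $\tl_3=\tl_4$. The identity itself is then $\Br(\tl,\lambda)$.

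In the remaining cases $\aleph\geq4$. Put $\theta=\s_3\rt\lambda=\lambda^{-1}\rt\s_3$. Since $\tth_{jl}$ commutes with $\s_3$, we have $\tl_j\rt\s_3=\lambda\tl_l\rt\s_3$. By \eqref{eq:br} this means
\[
\tl_j=\theta\rt\tl_l\qquad(2\leq j<l).
\]
There are three cases.
\begin{itemize}
\item $k=4$. Taking $l=4$ gives $\tl_2=\tl_3$, and taking $j=2$ gives $\tl_3=\tl_4$.
\item $k=3$ and $\aleph\geq5$. The element $\s_4$ commutes with $\tl_3$ and with $\theta\rt\tl_3=\tl_2$, and it braids with $\theta$. So $\tl_3$ commutes with $\s_4$ and with $\theta^{-1}\rt\s_4=\s_4\rt\theta$, hence with $\theta$. Thus $\tl_2=\tl_3$.
\item $k=3$ and a letter is repeated. If $a_2=a_3$, then $\tl_2=\tl_3$ by definition. If $a_1=a_2$, then $h_{13}=h_{23}$, and \eqref{eq:tri} gives $\tl_3=\lambda^{-1}\rt h_{12}$. This commutes with $\lambda^{-1}\rt\s_3=\theta$, so again $\tl_2=\tl_3$.
\end{itemize}
In each case $\tl$ commutes with $\theta$ and braids with $\s_3$, so it braids with $\theta\rt\s_3=\lambda$. This proves the claim.

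By the claim, all the $\tth_{jl}$ are equal to $\zeta=\tl^{-1}\lambda\tl=\lambda\tl\lambda^{-1}$. This element braids with $\lambda$, and $\zeta\rt\lambda=\tl$. Consider the assignment
\[
v\mapsto v^1,\quad \s_1(v)\mapsto\zeta,\quad \s_m(v)\mapsto\s_m(v^1)\ (m\geq2),\quad
f_1\mapsto1,\quad f_j\mapsto h_{1j}^{-1}\zeta\ (j\geq2).
\]
It respects the Artin relations at $v$ and the relations \eqref{eq:new}. If $a_i=a_{i+1}$, choose a third position $l$. Then $h_{li}=h_{l,i+1}$ or $h_{il}=h_{i+1,l}$, so \eqref{eq:new} forces $f_i$ and $f_{i+1}$ to have the same image. We have therefore defined a retraction $\G_R\to\G_{R^-}$, and the inclusion is injective on vertex groups. It is also surjective, because in $\G_R$ we have $f_1\s_1f_1^{-1}=\tth_{23}$, $f_1\s_mf_1^{-1}=\s_m(v^1)$ for $m\geq2$, and $f_jf_1^{-1}=h_{1j}^{-1}\tth_{23}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
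Let $L\geq4$. Adding vertices in order of length, Lemma~\ref{lem:ext} shows that $\RR\subset[0,L]^r$ induces an equivalence. Hence so does $[0,L]^r\subset[0,2L]^r$.

Reading the relations of Proposition~\ref{prop:sbr} backwards gives relations of the same form, with the two orders exchanged and reversed. So the last statement stays true after applying $v\mapsto-v$. After a translation, it says that $[0,L]^r\subset[-L,L]^r$ induces an equivalence. Now let $L\to\infty$.
\end{proof}

\section{Finite presentations for braid twist groups}\label{sec:pres}

\subsection{Surfaces with boundary}
We define expressions $s_w$ in the symbols $\s_1,\s_2,\tau_a$ by $s_\emptyset=\s_1$, $s_a=\tau_a$ and
\begin{equation}\label{eq:s}
s_{waa}=s_{wa}^{-1}\rt s_w,\qquad
s_{wab}=\s_2^{\kappa_a}s_{wa}^{-1}s_w\s_2^{-1}\rt s_{wb}\quad(a<b).
\end{equation}
For a word $wau$ in which every letter of $u$ is larger than $a$, define $t(w,a,u)$ by
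\begin{equation}\label{eq:t}
t(w,a,\emptyset)=1,\qquad
t(w,a,uc)=(s_{wu}s_{wuc})^{-1}\,t(w,a,u)\,s_{wau}s_{wauc}^{\kappa_a}.
\end{equation}
For $\aleph\geq4$, put $x=\s_2\rt\s_1$ and $y=\s_2\rt\s_3$.

\begin{theorem}\label{thm:pres}
Let $\nu\geq1$ and $\aleph\geq3$. Then $\BT$ has the following presentation.
\begin{itemize}
\item Generators: $\s_1,\dots,\s_{\aleph-1}$ and $\tau_1,\dots,\tau_r$.
\item Relations for $\aleph\geq4$: the Artin relations for $\s_1,\dots,\s_{\aleph-1}$, and
\begin{align}
&\Co(\tau_a,\s_i),\quad\Br(\tau_a,x),\quad\Br(\tau_a,y)&&\text{for all $a$ and $i\geq3$;}\label{r:1}\\
&\Co(y^{-\kappa_a}\rt\tau_b,\ x^{-1}\rt\tau_a)&&\text{for $a<b$;}\label{r:2}\\
&\Co(s_{abc},\s_3)&&\text{for $a<b<c$, only if $\aleph=4$.}\label{r:3}
\end{align}
\item Relations for $\aleph=3$:
\begin{align}
&\Br(s_w,\s_2)&&\text{for $|w|\leq4$;}\label{r:4}\\
&\Co(t(w,a,u),\s_2)&&\text{for $|u|\geq2$ and $|wau|\leq4$.}\label{r:5}
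\end{align}
\end{itemize}
\end{theorem}

Under the hypothesis \eqref{eq:hyp} the family \eqref{r:3} is empty, and we recover \cite[Theorem~4.1]{QZ}.

\begin{proof}
Let $\Pi$ be the group so presented. Write $(A_w)$ for the Artin relations for the sequence $s_w,\s_2,\dots,\s_{\aleph-1}$.

\emph{Step 1. For $\aleph\geq4$, the defining relations are equivalent to the $(A_w)$ with $w\in\RR$.}
Given $\Co(\tau_a,\s_3)$, the relation $\Br(\tau_a,y)$ is equivalent to $\Br(\tau_a,\s_2)$, because $y=\s_3^{-1}\rt\s_2$. This settles $|w|\leq1$. It follows that every $s_w$ commutes with $\s_m$ for $m\geq4$, and that $s_{aa}$ commutes with $\s_3$. The relation $\Br(s_{aa},\s_2)$ says that $\s_1$ braids with $\tau_a\rt\s_2=\s_2^{-1}\rt\tau_a$, which is $\Br(\tau_a,x)$.

Let $a<b$ and $\kappa=\kappa_a$. The relation $\Co(s_{ab},\s_3)$ says that $\s_1\s_2^{-1}\rt\tau_b$ commutes with
\[
\tau_a\s_2^{-\kappa}\rt\s_3=\tau_a\s_3^{\kappa}\rt\s_2=\s_3^{\kappa}\s_2^{-1}\rt\tau_a .
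\]
Conjugating by $\s_2$ turns this into $\Co(x\rt\tau_b,\,y^\kappa\rt\tau_a)$. Since $x$ and $y$ commute, this is \eqref{r:2}.

It remains to deduce $\Br(s_{wab},\s_2)$ from $\Co(s_{wab},\s_3)$ and the relations for shorter words. The element $s_{wb}$ braids with $y$. Conjugating as in \eqref{eq:s}, we find that $s_{wab}$ braids with $\s_2^{\kappa}\rt\s_3=\s_3^{-\kappa}\rt\s_2$. As it commutes with $\s_3$, it braids with $\s_2$.

\emph{Step 2. There is a homomorphism $\Pi\to\BT$ fixing the generators.}
For $w=a_1\cdots a_k$ put $\e_w=\e_{a_1}\cdots\e_{a_k}$. By \eqref{eq:aa}, \eqref{eq:ab} and $Q_{ac}$, in $\SBr$ we have
\begin{equation}\label{eq:meaning}
s_w=\e_w\rt\s_1,\qquad t(w,a,u)=\e_{wu}\e_a\e_{wau}^{-1}.
\end{equation}
The $\e_a$ commute with $\s_2,\dots,\s_{\aleph-1}$, so all the $(A_w)$ and \eqref{r:5} hold in $\BT$.

\emph{Step 3. The inverse map.}
Define $\Phi\colon\G_\RR\to\Pi$ on generators by
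\[
\s_1(v)\mapsto s_v,\qquad \s_m(v)\mapsto\s_m\ (m\geq2),\qquad \e_a(wu)\mapsto t(w,a,u).
\]
Here $w$ collects the letters that are at most $a$, and $u$ the others. The edges with $u=\emptyset$ form a maximal tree, which is sent to $1$. Suppose that $\Phi$ is well defined. Then it maps $\pi_1(\G_\RR,0)$ onto $\Pi$. By \eqref{eq:meaning}, its composite with $\Pi\to\BT$ is the isomorphism of Proposition~\ref{prop:trunc}. So $\Pi\cong\BT$.

We check the relations with top $v$ by induction on $|v|$. Let $c$ be the last letter of $v$. The Artin relations at $v$ are $(A_v)$. The relation $Q_{cc}$ is the first formula in \eqref{eq:s}, and $Q_{ac}$ with $a<c$ is \eqref{eq:t}. Every $t(w,a,u)$ that occurs commutes with $\s_m$ for $m\geq3$. By \eqref{eq:br}, the relation $\Co(t(w,a,c),\s_2)$ reads
\[
s_{wa}\s_2^{-\kappa_a}\rt s_{wac}=s_w\s_2^{-1}\rt s_{wc},
\]
which is the second formula in \eqref{eq:s}. Two kinds of relation are left:
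\begin{itemize}
\item[(i)] $\Co(t(w,a,u),\s_2)$ with $|u|\geq2$;
\item[(ii)] $Q_{ab}$ with $a\leq b<c$.
\end{itemize}

We use the notation of \eqref{eq:new} for the images in $\Pi$, and put $\lambda'_i=f_i\s_2f_i^{-1}$ and $h'_{ij}=f_is_vf_j^{-1}$. We must show that $\lambda_i'=\lambda_i$ and $h'_{ij}=h_{ij}$. By induction the unprimed elements satisfy \eqref{eq:tri}. So do the primed ones, by $\Br(s_v,\s_2)$.

For $\aleph=3$, (i) is \eqref{r:5}. For $\aleph\geq4$, it occurs only when $\aleph=4$ and $v=abc$ with $a<b<c$. Then four of the six elements in \eqref{eq:tri} are known to agree with their primed versions. The other two are the loop $\lambda$ belonging to $a$ and the path $h$ belonging to $\{a,b\}$. They are adjacent in the cyclic word
\[
h_{12}\lambda_2h_{23}\lambda_3^{-1}h_{13}^{-1}\lambda_1^{-1}.
\]
Since $h$ and $h'$ commute with $\s_3$, we get $\lambda^\eta\rt\s_3=\lambda'^{\,\eta}\rt\s_3$ for some $\eta=\pm1$. Both $\lambda$ and $\lambda'$ braid with $\s_3$, so $\lambda=\lambda'$ by \eqref{eq:br}. This proves (i).

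For (ii), apply \eqref{eq:tri} to three positions carrying the letters $a,b,c$. Five of its six elements now agree with their primed versions. Hence so does the sixth.
\end{proof}

\subsection{Closed surfaces}
Put $\rho_1=\tau_1$ and $\rho_2=\tau_2$. For $2\leq i\leq g$ and $b\in\{2i-1,2i\}$, put
\[
\rho_b=\tau_b\s_2^{-1}\tau_b^{-1}\s_1^{-1}\s_2^{-1}\rt\tau_{2i-2}.
\]
For $1\leq i\leq g$, put
\[
\omega_i=\bigl(\s_2\s_1\rho_{2i-1}^{-1}\s_2\rt\rho_{2i}\bigr)^{-1}\s_1\rho_{2i-1}^{-1}\rho_{2i}^{-1}.
\]

\begin{theorem}\label{thm:closed}
Let $S$ be closed of genus $g$, and let $\aleph\geq3$. Then $\BT$ has the presentation of Theorem~\ref{thm:pres} for $\nu=1$, with the single extra relation
\begin{equation}\label{eq:closed}
\omega_1\cdots\omega_g=\s_1\cdots\s_{\aleph-2}\,\s_{\aleph-1}^2\,\s_{\aleph-2}\cdots\s_1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $S'$ be $S$ minus an open disk. Let $\omega$ be a braid in which one point runs once around a collar of $\partial S'$. The configurations containing the centre of the disk form a connected submanifold of codimension two, with meridian $\omega$. So $\SBr(S)$ is the quotient of $\SBr(S')$ by the normal closure of $\omega$. Moreover $H_1(S')=H_1(S)$ and $\omega\in\BT(S')$.

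The braids of the other $\aleph-1$ points outside the collar commute with $\omega$, and $\AJ$ maps them onto $H$. Hence every conjugate of $\omega$ in $\SBr(S')$ is a conjugate by an element of $\BT(S')$. So $\BT(S)$ is obtained from $\BT(S')$ by adding the relation $\omega=1$. Appendix~\ref{app:closed} shows that this relation is \eqref{eq:closed}.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Let $\nu\geq1$, $\aleph\geq3$ and $d=\max\{2,7-\aleph\}$.
\begin{enumerate}
\item Every presentation of $\BT$ has at least $\binom rd/\aleph!-1$ relations.
\item Consider any presentation on the generators $\s_i,\tau_a$, and any set $I$ of $d$ letters. Then some relator involves $\tau_a$ for every $a\in I$.
\end{enumerate}
\end{theorem}

For fixed $\aleph$, Theorem~\ref{thm:pres} has $O(r^d)$ relations, so this order of growth is optimal. Each relation in \cite[Theorem~4.1]{QZ} involves at most two of the $\tau_a$. Hence those relations do not present $\BT$ when $\aleph=4$ and $r\geq3$.

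\begin{proof}
By Proposition~\ref{prop:sbr}, adding $\s_2^2=1$ to $\SBr$ gives $F_r^{\,\aleph}\rtimes\mathfrak S_\aleph$, where $F_r$ is free on the $\e_a$. The $\e_a$ commute with $\s_2$, so $\s_2^2$ has the same normal closure in $\BT$ as in $\SBr$. Adding $\s_2^2=1$ to $\BT$ therefore gives
\[
W=K\rtimes\mathfrak S_\aleph,\qquad K=\ker(F_r^{\,\aleph}\to\Z^r).
\]

Let $P=\Q[z_1,\dots,z_r]$. Let $C$ be the $\aleph$th tensor power over $P$ of the complex $P^r\to P$ that sends the $a$th basis vector to $z_a$. It is $\N^r$-graded. Inverting the elements $1+z_a$ turns $C$ into the cellular chain complex of the $\Z^r$-cover of a product of $\aleph$ roses, which is a classifying space for $K$. The $1+z_a$ are not zero divisors on any graded module. So $H_2(C)$ embeds in $H_2(K;\Q)$.

Let $C_I$ be the part of $C$ of multidegree $\sum_{a\in I}\be_a$. In homological degree $j$, it has a basis indexed by the injections from $j$-element subsets of $\{1,\dots,\aleph\}$ to $I$. Thus $C_I$ is the shifted augmented chain complex of the $d\times\aleph$ chessboard complex $M$, and $H_2(C_I)=H_1(M;\Q)$. If $\aleph\geq5$, then $M$ is a graph with $2\aleph$ vertices and $\aleph(\aleph-1)$ edges. If $\aleph=3$ or $4$, it is a 2-complex with $12$ vertices, $36$ edges and $24$ triangles. In all cases $\chi(M)\leq0$, so $H_2(C_I)\neq0$. Hence $\dim H_2(K;\Q)\geq\binom rd$.

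Take a presentation of $\BT$ with free group $E$ and $m$ relators. Let $E_0$ and $E_1$ be the kernels of $E\to\mathfrak S_\aleph$ and $E\to W$. By Hopf's formula, $H_2(K)$ is naturally a subgroup of $E_1/[E_0,E_1]$. The latter is generated by the conjugates of the relators and of $\s_2^2$ by coset representatives of $E_0$. So $\aleph!\,(m+1)\geq\binom rd$, which is (1).

For (2), let $\pi_a$ be the endomorphism of $E$ that sends $\tau_a$ to $\s_1$ and fixes the other generators. The $\pi_a$ commute, and $\pi_a$ induces the endomorphism of $W$ that kills $\e_a$. On $C$ it kills the multidegrees involving $a$. So $\prod_{a\in I}(1-\pi_a)$ is the identity on $H_2(C_I)\neq0$. Choose the coset representatives to be words in the $\s_i$. If no relator involved all the $\tau_a$ with $a\in I$, then each of our generators of $E_1/[E_0,E_1]$ would be fixed by some $\pi_a$ with $a\in I$. The product would then vanish, a contradiction.
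\end{proof}

\section{Finiteness properties}\label{sec:fin}

Recall that a group is of type $F_m$ if it has a classifying space with finite $m$-skeleton. It is of type $FP_m$ if $\Z$ has a projective resolution that is finitely generated up to degree $m$. For $m\geq2$, type $F_m$ is equivalent to type $FP_m$ together with finite presentability.

\begin{theorem}\label{thm:fin}
Let $\nu\geq0$ and $\aleph\geq2$. If $\chi(S)\geq0$, then $\BT$ is of type $F_\infty$. If $\chi(S)<0$, then $\BT$ is of type $F_{\aleph-1}$, and $H_\aleph(\BT;\Q)$ is infinite dimensional, so $\BT$ is not of type $FP_\aleph$. In particular, $\BT$ is finitely presented if and only if $\aleph\geq3$ or $\chi(S)\geq0$.
\end{theorem}

We use the following criterion. Let $G$ have a finite classifying space, and let $G'$ be a normal subgroup with abelian quotient. For a homomorphism $\varphi\colon G\to\mathbb R$, the Novikov ring $\widehat{\Z G}^\varphi$ consists of the formal sums with finitely many terms below each level of $\varphi$. Then $G'$ is of type $FP_m$ if and only if $H_i(G;\widehat{\Z G}^\varphi)=0$ for all $i\leq m$ and all non-zero $\varphi$ vanishing on $G'$. This combines \cite[Theorem~B]{BR} with Sikorav's theorem \cite{Si}; see also \cite[\S5]{Fi}.

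\begin{lemma}\label{lem:van}
Let $\aleph\geq1$, and let $\varphi\colon\SBr\to\mathbb R$ be a non-zero homomorphism that factors through $\AJ$. Let $\mathcal L$ be a local system on $X$ on which $z-1$ acts invertibly whenever $\varphi(z)\neq0$. If $\nu\geq1$, then $H_*(X;\mathcal L)$ is concentrated in degree $\aleph$. If $\nu=0$ and $\aleph\geq2$, it is concentrated in degrees $\aleph$ and $\aleph+1$.
\end{lemma}

\begin{proof}
Let $\nu\geq1$. Choose $a$ with $\varphi(\e_a)\neq0$, and put $U=\bigcup_{c\neq a}U_c$. The complement of $U$ in the interior of $S$ is an open annulus $A$, with core $\e_a$. Let $X_k$ be the open set of configurations with at most $k$ points on $U$. Then $X_k\setminus X_{k-1}$ is a closed submanifold of $X_k$ of codimension $k$, with trivial normal bundle. Each of its components is the product of an open cell with $\Conf_{\aleph-k}(A)$. By the Thom isomorphism, $H_i(X_k,X_{k-1};\mathcal L)$ is a sum of groups $H_{i-k}(\Conf_{\aleph-k}(A);\mathcal L)$.

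Let $k<\aleph$. The space $\Conf_{\aleph-k}(A)$ is aspherical. Rotating $A$ gives a central element $z$ of its fundamental group, with $\varphi(z)=(\aleph-k)\varphi(\e_a)\neq0$. A central element acts trivially on homology, while $z-1$ is invertible on $\mathcal L$. So these homology groups vanish. Only $k=\aleph$ contributes, and it does so in degree $\aleph$.

Let $\nu=0$, and fix $p\in S$. The configurations avoiding $p$ form an open set $X'$, whose homology lies in degree $\aleph$ by the first case. Its complement is a copy of $\Conf_{\aleph-1}(S\setminus p)$ of codimension two, with trivial normal bundle. By the first case again, $H_*(X,X';\mathcal L)$ lies in degree $\aleph+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Surface braid groups are of type $F_\infty$. For the disk and the sphere, $\BT=\SBr$. For the annulus and the torus, rotations give a central subgroup $\Z^r\subset\SBr$, which $\AJ$ maps isomorphically onto $\aleph H$. So $\BT\times\Z^r$ has finite index in $\SBr$, and $\BT$ is of type $F_\infty$.

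Let $\chi(S)<0$. Then $X$ is aspherical and has finite homotopy type. If $\varphi(z)\neq0$, then $z-1$ is a unit of the Novikov ring. By Lemma~\ref{lem:van} and the criterion, $\BT$ is of type $FP_{\aleph-1}$. For $\aleph=2$ this means that it is finitely generated. For $\aleph\geq3$ it is finitely presented by Theorems~\ref{thm:pres} and \ref{thm:closed}. So it is of type $F_{\aleph-1}$.

Lemma~\ref{lem:van} also applies to the fraction field $\mathbb F$ of $\Q[H]$. Hence
\[
\dim_{\mathbb F}H_\aleph(X;\mathbb F)\geq(-1)^\aleph\chi(X)=(-1)^\aleph\binom{\chi(S)}{\aleph}>0 .
\]
Thus $H_\aleph(\BT;\Q)=H_\aleph(X;\Q[H])$ has positive rank over $\Q[H]$, and is infinite dimensional over $\Q$.
\end{proof}

\section{Spherical twist groups and stability conditions}\label{sec:st}

Let $\surf=(S,\mathbf M)$ be an unpunctured marked surface: $\nu\geq1$, and $\mathbf M\subset\partial S$ is a finite set meeting every boundary component. A triangulation has
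\[
N=6g+3\nu+|\mathbf M|-6\ \text{ arcs}\qquad\text{and}\qquad \aleph=4g+2\nu+|\mathbf M|-4\ \text{ triangles}.
\]
We assume $\aleph\geq2$, and write $\surf_\triangle$ for $\surf$ with $\aleph$ decorating points. A triangulation gives a quiver with potential $(Q,W)$, and $\D(\surf)$ is the finite dimensional derived category of its Ginzburg dg algebra. By \cite[Theorem~1]{Q1} and \cite[Theorem~5.9]{QZ}, the spherical twist group $\ST\D(\surf)$, the group $\Br(Q,W)$ of \cite[Definition~5.1]{QZ} and $\BT$ are all isomorphic. So Theorem~\ref{thm:fin} gives the following.

\begin{corollary}
If $S$ is neither a disk nor an annulus, then $\ST\D(\surf)\cong\Br(Q,W)$ is of type $F_{\aleph-1}$ but not of type $FP_\aleph$. In particular, it has no finite classifying space.
\end{corollary}

\begin{theorem}\label{thm:stab}
The space $\Stap\D(\surf)$ is contractible if and only if $g=0$.
\end{theorem}

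We recall what we need from \cite[Theorems~4.14 and 4.16]{KQ}; see also \cite[\S1.3]{QZ} and \cite[Theorem~1.1]{Q2}. Let $\FQuad(\surf_\triangle)$ be the space of $\surf_\triangle$-framed quadratic differentials. These have $\aleph$ simple zeros, and a pole of order $m+2$ for each boundary component with $m$ marked points. It is a complex manifold of dimension $N$, and:
\begin{itemize}
\item $\Stap\D(\surf)$ is isomorphic to a connected component $\mathcal Q$ of $\FQuad(\surf_\triangle)$, and is simply connected;
\item $\FQuad(\surf)=\FQuad(\surf_\triangle)/\SBr$ is connected, and $\mathcal Q\to\FQuad(\surf)$ is a covering with group $\BT$.
\end{itemize}
Let $\MCG(\surf_\triangle)$ be the group of mapping classes that fix $\partial S$ pointwise and $\triangle$ setwise. Let $\mathcal A$ be the stabilizer of $\mathcal Q$ in it. The second fact gives
\begin{equation}\label{eq:A}
\MCG(\surf_\triangle)=\SBr\cdot\mathcal A,\qquad \SBr\cap\mathcal A=\BT .
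\end{equation}

\begin{lemma}\label{lem:ab}
If $g\geq1$, then $\mathcal A$ contains a free abelian group of rank $N+g$.
\end{lemma}

\begin{proof}
Write $f\in\MCG(\surf_\triangle)$ as $f=h\alpha$ with $h\in\SBr$ and $\alpha\in\mathcal A$, and put $\Theta(f)=\AJ(h)\in H$. By \eqref{eq:A} this is well defined, and $\Theta^{-1}(0)=\mathcal A$. Since $\SBr$ acts trivially on $H$, we have
\[
\Theta(ff')=\Theta(f)+f_*\Theta(f').
\]
(This cocycle plays the role of the change of winding numbers in \cite{CS}.)

Let $B\subset H\otimes\Q$ be the span of the boundary classes. It has dimension $\nu-1$ and is fixed pointwise by $\MCG(\surf_\triangle)$. Choose disjoint one-holed tori $T_1,\dots,T_g\subset S\setminus\triangle$. Then
\[
V=(H\otimes\Q)/B=\bigoplus_jH_1(T_j;\Q).
\]
Let $\overline\Theta$ be the image of $\Theta$ in $V$. The mapping class group of $T_j$ has a central element $\iota_j$ that acts as $-1$ on $H_1(T_j)$. Then $\iota=\iota_1\cdots\iota_g$ acts as $-1$ on $V$. If $f$ commutes with $\iota$, comparing $\Theta(f\iota)$ with $\Theta(\iota f)$ gives
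\begin{equation}\label{eq:cob}
2\,\overline\Theta(f)=(1-f_*)\,\overline\Theta(\iota).
\end{equation}

Choose a non-separating simple closed curve $c_j\subset T_j$ such that the $j$th component of $\overline\Theta(\iota)$ is a rational multiple of $[c_j]$. Extend the curves $c_j$ and $\partial T_j$ to a pants decomposition of $S\setminus\triangle$. It has $3g-3+\aleph+\nu$ curves, and all of them except the $c_j$ are separating. The Dehn twists along these curves and along the boundary components generate a free abelian group $\mathcal T$ of rank $3g-3+\aleph+2\nu$.

Every element of $\mathcal T$ commutes with $\iota$ and fixes $\overline\Theta(\iota)$. By \eqref{eq:cob}, $\Theta$ restricts to a homomorphism $\mathcal T\to B$. Its kernel lies in $\mathcal A$ and has rank at least
\[
3g-3+\aleph+2\nu-(\nu-1)=N+g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The group $\mathcal A$ acts properly discontinuously on $\mathcal Q$. It is torsion-free because $\partial S\neq\emptyset$, so it acts freely. The complex manifold $\mathcal Q/\mathcal A$ parametrizes differentials together with a matching of the asymptotic directions at the poles with $\mathbf M$. It is a finite orbifold cover of the corresponding stratum of quadratic differentials.

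The case $g=0$ is known. There the stratum is a $\mathbb C^*$-bundle over a finite quotient of $\mathcal M_{0,\aleph+\nu}$, so it is an aspherical orbifold. Being simply connected, $\mathcal Q$ is contractible.

Let $g\geq1$. By \cite[Theorem~1.2]{Ch}, a stratum of quadratic differentials with a pole of order at least two is an affine variety. (Affineness passes from the projectivized stratum to the $\mathbb C^*$-bundle over it, and to finite quotients.) So $\mathcal Q/\mathcal A$ has a finite holomorphic map to an affine variety, and is a Stein manifold of dimension $N$. By the Andreotti--Frankel theorem \cite{AF}, it has the homotopy type of a CW complex of dimension at most $N$. If $\mathcal Q$ were contractible, $\mathcal A$ would have cohomological dimension at most $N$. This contradicts Lemma~\ref{lem:ab}.
\end{proof}

\appendix

\section{Proof of the identity \texorpdfstring{\eqref{eq:tri}}{(3.2)}}\label{app:tri}

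Abbreviate $\e_{a_i}$ to $\e_i$, and put $(\alpha,\beta,\gamma)=(\mu_{ij},\mu_{il},\mu_{jl})$. These signs come from an order, so $\alpha=\gamma$ implies $\beta=\alpha$. For such signs the braid relation gives
\begin{equation}\label{eq:YB}
\s_2^\alpha\s_1^\beta\s_2^\gamma=\s_1^\gamma\s_2^\beta\s_1^\alpha .
\end{equation}
Put $\psi_{ij}=\e_j^{-1}\s_1^{\mu_{ij}}\e_i$ and $\xi=\s_1\s_2\s_1^{-1}=\s_2^{-1}\s_1\s_2$. Since $h_{ij}=\s_1^{-1}\psi_{ij}\s_1$, we must show that $\psi_{ij}\xi\psi_{jl}=\xi\psi_{il}\xi$. For $i<j$, the relation $Q_{a_ja_i}$ reads $\e_j\s_1\e_i\s_1=\s_1^{\mu_{ij}}\e_i\s_1\e_j$. Commuting $\s_2$ with the $\e$'s freely, we compute
\begin{align*}
\psi_{ij}\xi\psi_{jl}
&=\e_j^{-1}\s_1^{\alpha}\s_2^{-1}\,(\e_i\s_1\e_l^{-1})\,\s_2\s_1^{\gamma}\e_j\\
&=\e_j^{-1}\s_1^{\alpha}\s_2^{-1}\s_1^{-1}\,\e_l^{-1}\s_1^{\beta}\e_i\,\s_1\s_2\s_1^{\gamma}\e_j
&&\text{by $Q_{a_la_i}$}\\
&=\s_2^{-1}(\e_l\s_1\e_j)^{-1}\,\s_2^{\alpha}\s_1^{\beta}\s_2^{\gamma}\,(\e_i\s_1\e_j)\s_2
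&&\text{by $\Br(\s_1,\s_2)$}\\
&=\s_2^{-1}(\e_l\s_1\e_j)^{-1}\,\s_1^{\gamma}\s_2^{\beta}\s_1^{\alpha}\,(\e_i\s_1\e_j)\s_2
&&\text{by \eqref{eq:YB}}\\
&=\s_2^{-1}\s_1(\e_j\s_1\e_l)^{-1}\,\s_2^{\beta}\,(\e_j\s_1\e_i)\s_1\s_2
&&\text{by $Q_{a_la_j}$, $Q_{a_ja_i}$}\\
&=\s_2^{-1}\s_1\e_l^{-1}\,\s_2\s_1^{\beta}\s_2^{-1}\,\e_i\s_1\s_2=\xi\psi_{il}\xi
&&\text{by $\Br(\s_1,\s_2)$.}
\end{align*}
The three $Q$-relations used have tops $v^j$, $v^i$ and $v^l$, and no path in the calculation visits $v$. So the identity holds in $\G_{R^-}$.

\section{The boundary loop}\label{app:closed}

Take $\nu=1$ in the model of \S\ref{sec:model}, and put $\e_0=1$. Let $Z_1$ follow the boundary clockwise from the lower left corner. The feet occur in the order
\[
q_1<q_3<\dots<q_{2g-1}<q_{2g}<\dots<q_4<q_2<p_1<\dots<p_{2g}.
\]
So the part of the loop along the left side and the bands is
\[
\Bigl(\prod_{i=1}^g\e_{2i-1}^{-1}\e_{2i}\e_{2i-2}^{-1}\e_{2i-1}\Bigr)\e_{2g}^{-1}
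=\prod_{i=1}^g\delta_{2i-1}^{-1}\delta_{2i}\delta_{2i-1}\delta_{2i}^{-1},
\]
where $\delta_b=\e_b\e_{2i-2}^{-1}$ for $b\in\{2i-1,2i\}$. The rest of the loop encircles $Z_2,\dots,Z_\aleph$ clockwise, and is the inverse of the right side of \eqref{eq:closed}. It remains to show that the $i$th commutator is $\omega_i$.

First, $\delta_b\rt\s_1=\rho_b$. This is clear for $i=1$. For $i\geq2$, \eqref{eq:aa} gives $\delta_b\rt\s_1=\tau_b\rt(\e_b\rt\tau_{2i-2})$, and we apply \eqref{eq:ab} with both signs equal to $-1$.

Now write $\delta,\delta',\rho,\rho'$ for $\delta_{2i-1},\delta_{2i},\rho_{2i-1},\rho_{2i}$. By the proof of \cite[Proposition~3.1]{QZ}, the pair $\delta,\delta'$ satisfies the same relations as $\e_1,\e_2$. In particular $\delta\s_1\delta'\s_1^{-1}=\s_1\delta'\s_1\delta$, and \eqref{eq:aa} and \eqref{eq:ab} give
\[
\delta^{-1}\rt\s_1=\s_1\rho\s_1^{-1},\qquad \delta\rt\rho'=\s_2^{-1}\rho^{-1}\s_1\s_2^{-1}\rt\rho'.
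\]
Conjugating the second formula by $\delta^{-1}$ and solving, we get $\delta^{-1}\rt\rho'=\s_2\s_1\rho^{-1}\s_2\rt\rho'$. Finally, multiply $\delta\s_1\delta'\s_1^{-1}=\s_1\delta'\s_1\delta$ by $\delta^{-1}$ on the left and by $\delta'^{-1}$ on the right. This gives
\[
\s_1\rho'^{-1}=(\s_1\rho\s_1^{-1})\,(\delta^{-1}\rt\rho')\,\delta^{-1}\delta'\delta\delta'^{-1}.
\]
Hence $\delta^{-1}\delta'\delta\delta'^{-1}=\omega_i$.

\end{document}
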